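# Derived invariance of quasi-Frobenius rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derived equivalences are known to preserve self-injectivity of finite-dimensional algebras over a field. We prove that every ring derived equivalent to a quasi-Frobenius ring satisfying a polynomial identity is quasi-Frobenius. This includes all self-injective Artin algebras. The same conclusion holds for quasi-Frobenius algebras whose residue division algebras are twisted Calabi–Yau, for example Weyl skew fields. Without a chain condition the result fails, even for self-injective rings with a polynomial identity.

## 1. Results

Al-Nofayee and Rickard [AR] proved that derived equivalences preserve self-injectivity of finite-dimensional algebras over an algebraically closed field. Their proof uses the geometry of varieties of complexes [HZS]. Rickard and Rouquier [RR, Corollary 3.12] obtained the result over any field.

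Xi and Zhang [XZ] gave an elementary proof over any field, by extension of scalars. They also showed that two derived equivalent Artin algebras, *both assumed self-injective*, have conjugate Nakayama permutations. They deduced that weak symmetry is a derived invariant over any field, extending [AD]. To my knowledge these are the best previous results.

We remove the assumption of finite dimension over a field. A ring is *quasi-Frobenius* (QF) if it is right Artinian and right self-injective. It then has both properties on the left too. Its *Nakayama permutation* sends an indecomposable projective module to the injective envelope of its top. The ring is *weakly symmetric* if this permutation is trivial. The *residue division rings* of an Artinian ring are the endomorphism rings of its simple modules.

**Theorem A.** *Let $\Lambda$ be a QF ring satisfying one of the following conditions.*

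1. *$\Lambda$ satisfies a polynomial identity (PI). Equivalently, its residue division rings are finite-dimensional over their centres.*
2. *$\Lambda$ is an algebra over a field $k$, and its residue division algebras are twisted Calabi–Yau over $k$.*

*Then every ring $\Gamma$ derived equivalent to $\Lambda$ is QF, and the Nakayama permutations of $\Lambda$ and $\Gamma$ are conjugate.*

Nothing is assumed about $\Gamma$. Case (1) shows that self-injectivity and weak symmetry are derived invariants of Artin algebras over any commutative Artinian ring, and in particular of finite rings. It also covers QF rings that are not finite over their centres, such as trivial extensions twisted by a field automorphism of infinite order. Case (2) allows Weyl skew fields and quantum skew fields as residue division algebras; see [LT] for these and other examples.

Both cases rest on the next theorem. Fix a commutative ring $k$, possibly $\mathbb Z$, and require bimodules to be $k$-central. Call a bimodule over two division $k$-algebras *finite* if it is finite-dimensional on both sides. Call a division $k$-algebra $D$ *balanced* if, for every division $k$-algebra $E$ and every finite $(D,E)$- or $(E,D)$-bimodule $V$,
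$$\dim_E\operatorname{Hom}_D(V,D)=\dim_E V .$$

**Theorem B.** *Let $\Lambda$ be a QF $k$-algebra with balanced residue division algebras. Every left or right Noetherian ring derived equivalent to $\Lambda$ is QF, with a conjugate Nakayama permutation.*

In Theorem A, "QF" cannot be replaced by "self-injective".

**Theorem C.** *There is a left and right self-injective PI ring that is derived equivalent to a ring which is neither left nor right self-injective.*

Finally, [AR] asks for a characterization of self-injectivity in terms of the derived category. Corollary 3.3 gives one for all Artin algebras.

As in [AR], we iterate a Nakayama operation on a tilting complex. The main new tool is a descending chain condition for tilting complexes over any right Artinian ring (Theorem 3.2), which replaces the geometric argument. Since we have no duality over the centre, we construct the Nakayama operation directly (Section 4). We must also prove that $\Gamma$ is Artinian (Sections 5 and 6). I do not settle the case of QF rings with arbitrary residue division rings.

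## 2. Conventions and standard facts

Modules are right modules unless stated otherwise. We work in $D^b(\operatorname{Mod}\Lambda)$ and write $\operatorname{Hom}^*(X,Y)=\bigoplus_i\operatorname{Hom}(X,Y[i])$.

A perfect complex $T$ is *tilting* if $\operatorname{Hom}(T,T[i])=0$ for $i\ne0$ and $\Lambda\in\operatorname{thick}(T)$. By Rickard's theorem [R], the rings derived equivalent to $\Lambda$ are the rings $\Gamma=\operatorname{End}(T)$ with $T$ tilting. There is then a triangle equivalence
$$F=F_T:D^b(\operatorname{Mod}\Lambda)\to D^b(\operatorname{Mod}\Gamma),\qquad FT=\Gamma,\qquad H^i(FY)=\operatorname{Hom}(T,Y[i]),$$
which restricts to an equivalence on perfect complexes. The rings $\Lambda^{op}$ and $\Gamma^{op}$ are also derived equivalent.

Over a semiprimary ring, every perfect complex has a *minimal* representative: a bounded complex of finitely generated projectives with radical differentials. If $\Lambda$ is right Artinian, this is an object of finite length in the category of complexes. Its ring of chain endomorphisms is therefore semiprimary, and so is the quotient by homotopy. In particular, $\Gamma$ is semiprimary. The number of non-isomorphic indecomposable summands of $T$ is the rank of $K_0(\operatorname{proj}\Lambda)$.

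Our assertions are Morita invariant. In Sections 4–6 we therefore take $\Lambda$ and $T$ basic, so that $\Lambda/\operatorname{rad}\Lambda$ and $\Gamma/\operatorname{rad}\Gamma$ are products of division rings. On a simple bimodule, such a ring acts through one of these division rings.

Over a QF ring, the indecomposable injectives are the indecomposable projectives. The left and right socles of the ring coincide. If the ring is basic, this socle is isomorphic to $\Lambda/\operatorname{rad}\Lambda$ on each side [L, §§15–16].

We use the **Harada–Sai lemma** [HS]: a composite of $2^\ell-1$ non-isomorphisms between indecomposable modules of length at most $\ell$ is zero. It applies to complexes concentrated in a fixed interval, since these are modules over a ring.

## 3. A chain condition for tilting complexes

In this section $\Lambda$ is any right Artinian ring. For tilting complexes, write $T\ge U$ if $\operatorname{Hom}(T,U[i])=0$ for all $i>0$. This order, and the properties in the next lemma, come from silting theory [AI].

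**Lemma 3.1.** *Let $T\ge U\ge V$ be tilting complexes.*

1. *There is a triangle $C\to T\to U'\to C[1]$, where $U'\in\operatorname{add}U$ and $C$ is an iterated extension of objects of $\operatorname{add}U[-i]$ with $i\geq1$.*
2. *$T\ge V$.*
3. *$\operatorname{add}T\cap\operatorname{add}V\subseteq\operatorname{add}U$.*

*Proof.* Let $Z\neq0$ be perfect, and let $Q$ be the minimal complex of $F_UZ$, with extreme nonzero terms $Q^a$ and $Q^b$, where $a\le b$. By minimality, the projection $Q\to Q^a[-a]$ is not null-homotopic, and $H^b(Q)\ne0$. Hence:

- if $\operatorname{Hom}(Z,U[i])=0$ for all $i>0$, then $a\ge0$;
- if $\operatorname{Hom}(U,Z[i])=0$ for all $i>0$, then $b\le0$.

Together these give (3). For $Z=T$, the triangle $Q^{\ge1}\to Q\to Q^0$ gives (1). Part (2) follows from (1). ∎

**Theorem 3.2.** *Let $T_0\ge T_1\ge\cdots$ be minimal tilting complexes concentrated in a common finite interval of degrees. Suppose that their indecomposable summands have total composition length at most $\ell$. Then $\operatorname{add}T_n$ is eventually constant.*

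*Proof.* Let $\mathcal U$ be the set of isomorphism classes of indecomposables that lie in $\operatorname{add}T_n$ for all large $n$. It has at most $r=\operatorname{rank}K_0(\operatorname{proj}\Lambda)$ elements. If it has $r$ elements we are done, so suppose it has fewer.

By Lemma 3.1(3), an indecomposable outside $\mathcal U$ is a summand of only finitely many $T_n$. Passing to a subsequence, we may assume that the common indecomposable summands of any two terms are exactly those in $\mathcal U$.

Choose an indecomposable summand $Z\notin\mathcal U$ of $T_0$. Let $X$ correspond under $F_{T_0}$ to the simple top of the projective module $F_{T_0}Z$. Then
$$X\ne0,\qquad \operatorname{Hom}^*(U,X)=0\quad\text{for all }U\in\mathcal U.$$
The integers
$$a_n=\max\{i:\operatorname{Hom}(T_n,X[i])\ne0\}$$
exist because $T_n$ generates. They lie in a finite set, because $X$ is bounded and the $T_n$ lie in a common interval. After passing to a further subsequence and shifting $X$, we may assume that $a_n=0$ for all $n$.

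Apply Lemma 3.1(1) to $T_n\ge T_{n+1}$. Since $a_{n+1}=0$, we have $\operatorname{Hom}(C,X)=0$. Thus every map $T_n\to X$ factors through $\operatorname{add}T_{n+1}$.

Starting from a nonzero map $T_0\to X$, we obtain for every $N$ a nonzero composite
$$Z_1\to Z_2\to\cdots\to Z_N\to X,$$
with $Z_n$ an indecomposable summand of $T_n$. Each $Z_n$ has a nonzero map to $X$, so none lies in $\mathcal U$. The $Z_n$ are therefore pairwise non-isomorphic.

Their minimal representatives are indecomposable complexes of length at most $\ell$, and the maps between them are represented by chain maps. For $N=2^\ell$ this contradicts the Harada–Sai lemma. ∎

For an Artin $k$-algebra $\Gamma$ with standard duality $\mathsf D$, a *Serre functor* on $K^b(\operatorname{proj}\Gamma)$ is a $k$-linear triangle autoequivalence $\mathbb S$ with natural isomorphisms $\operatorname{Hom}(Y,\mathbb SX)\cong\mathsf D\operatorname{Hom}(X,Y)$.

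**Corollary 3.3.** *An Artin $k$-algebra $\Gamma$ is self-injective if and only if $K^b(\operatorname{proj}\Gamma)$ has a Serre functor $\mathbb S$ such that, for all objects $X$ and $Y$,*
$$\sup_{n\ge0}\ \sum_{i\in\mathbb Z}(1+|i|)\operatorname{length}_k\operatorname{Hom}(X,\mathbb S^nY[i])<\infty .$$

*Proof.* If $\Gamma$ is self-injective, the Nakayama functor applied termwise is a Serre functor. It permutes the indecomposable projectives, which gives the bound.

Conversely, put $T_n=\mathbb S^n\Gamma$. Serre duality gives $\mathbb S\Gamma\cong\mathsf D\Gamma$, so $T_0\ge T_1\ge\cdots$. By hypothesis, $H^*(T_n)$ has bounded length and lies in a fixed range of degrees. The same is true of $\operatorname{Hom}^*(T_n,\Gamma)$, which is dual to $H^*(T_{n+1})$. As in the proof of Lemma 3.1, the minimal complexes $T_n$ therefore lie in a common interval.

The top of $T_n^i$ is $H^i(T_n\otimes^{\mathbf L}_\Gamma\Gamma/\operatorname{rad}\Gamma)$. Filtering $T_n$ by a bounded number of shifted simple modules bounds the length of this top independently of $n$.

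Theorem 3.2 now gives $\operatorname{add}T_n=\operatorname{add}T_{n+1}$ for some $n$. Applying $\mathbb S^{-n}$ gives $\operatorname{add}\Gamma=\operatorname{add}\mathsf D\Gamma$. ∎

## 4. Proof of Theorem B

**Lemma 4.1.** *If $D$ is balanced and there is a nonzero finite bimodule between $D$ and $E$, then $E$ is balanced.*

*Proof.* Taking a $D$-dual if necessary, we have a nonzero finite $(D,E)$-bimodule $U$. Let $V$ be a finite $(E,G)$-bimodule, with $G$ a division algebra. Then
$$\operatorname{Hom}_D(U\otimes_EV,D)\cong\operatorname{Hom}_E(V,E)\otimes_E\operatorname{Hom}_D(U,D).$$
Since $D$ is balanced, comparing dimensions over $G$ gives
$$\dim_EU\cdot\dim_GV=\dim_G\operatorname{Hom}_E(V,E)\cdot\dim_EU .$$
Cancel $\dim_EU$. The argument for $(G,E)$-bimodules is symmetric. ∎

Now let $\Lambda$ be a basic QF $k$-algebra with balanced residue division algebras. Put $J=\operatorname{rad}\Lambda$ and $D=\Lambda/J=\prod_aD_a$. Call a tilting complex $T$ *admissible* if $\operatorname{Hom}^*(T,D)$ has finite length as a right $\operatorname{End}(T)$-module.

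**Proposition 4.2.** *Let $T$ be a basic admissible tilting complex, and put $\Gamma=\operatorname{End}(T)$. Let $I$ be the injective envelope of $\Gamma/\operatorname{rad}\Gamma$, and put $T'=F_T^{-1}(I)$. Then:*

1. *$\Gamma$ is right Artinian.*
2. *$T'$ is a basic admissible tilting complex, and $\operatorname{Hom}(T,T'[i])=0$ for $i\ne0$.*
3. *In each degree, the minimal complexes of $T$ and $T'$ have the same number of indecomposable summands.*

*Proof.* By induction on length, $\operatorname{Hom}^*(T,Y)$ has finite length over $\Gamma$ whenever $H^*(Y)$ has finite length over $\Lambda$. Taking $Y=T$ proves (1).

Since $I$ is injective, there are natural isomorphisms
$$\operatorname{Hom}(Y,T'[i])\cong\operatorname{Hom}_\Gamma\big(\operatorname{Hom}(T,Y[-i]),I\big).\tag{$*$}$$
In particular, $\operatorname{Hom}(T,T'[i])$ and $\operatorname{Hom}(T',T'[i])$ vanish for $i\ne0$. Put $\Gamma'=\operatorname{End}(T')=\operatorname{End}_\Gamma(I)$. The object $T'$ is basic because $I$ is.

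*The terms of $T'$.* Take $T$ minimal, and let $Q$ be a minimal injective resolution of $T'$. The differentials of $Q$ vanish on socles. So $(*)$ with $Y=D$ gives
$$\operatorname{soc}Q^i\cong\operatorname{Hom}_\Gamma(W_i,I),\qquad W_i:=\operatorname{Hom}(T,D[-i])=\operatorname{Hom}_\Lambda(T^i,D).\tag{$**$}$$

The $(D,\Gamma)$-bimodule $W_i$ has finite length on both sides. Each of its bimodule composition factors $V$ is a finite $(D_a,E)$-bimodule, for some $a$ and some factor $E$ of $\Gamma/\operatorname{rad}\Gamma$. We have $\operatorname{Hom}_\Gamma(V,I)=\operatorname{Hom}_E(V,E)$. By Lemma 4.1, this has the same $D_a$-dimension as $V$.

Hence $\operatorname{soc}Q^i$ and $W_i$ have the same length over $D$. In other words, $Q^i$ and $T^i$ have the same number of indecomposable summands.

Since $\Lambda$ is QF, $Q$ is a bounded complex of finitely generated projectives. Its differentials kill socles, so they are radical. Thus $T'$ is perfect, $Q$ is its minimal complex, and (3) holds.

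*Generation.* Since $T'$ is perfect, $I=\operatorname{Hom}(T,T')$ has finite length. So does $H^*(F\Lambda)$. The minimal injective resolution of $F\Lambda$ therefore has its terms in $\operatorname{add}I$.

Put $X=F^{-1}(\Gamma/\operatorname{rad}\Gamma)$. As $\Lambda$ is self-injective, the socle of the $i$th term of this resolution is
$$\operatorname{Hom}(X,\Lambda[i])=\operatorname{Hom}_\Lambda(H^{-i}X,\Lambda),$$
which vanishes for large $|i|$. So $F\Lambda\in\operatorname{thick}(I)$, and $T'$ is tilting.

*Admissibility.* The exact functor $\operatorname{Hom}_\Gamma(-,I)$ sends simple modules to simple left $\Gamma'$-modules. By $(**)$, $\operatorname{soc}Q$ has finite length over $\Gamma'$.

Now $\operatorname{soc}Q=(Q/QJ)\otimes_D\operatorname{soc}\Lambda$, and $\operatorname{soc}\Lambda\cong D$ as a left module. Thus the $(\Gamma',D)$-bimodule $Q/QJ$ has finite length on both sides. Apply the balanced condition to its composition factors. It follows that
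$$\operatorname{Hom}^*(T',D)=\operatorname{Hom}_D(Q/QJ,D)$$
has finite length over $\Gamma'$. ∎

Controlling injective envelopes through duals of bimodules, as above, goes back to Rosenberg and Zelinsky [RZ].

**Proof of Theorem B.** The hypotheses on $\Lambda$ are left–right symmetric, so we may assume that $\Gamma=\operatorname{End}(T)$ is right Noetherian. Being semiprimary, it is right Artinian.

For each $i$ we have $\operatorname{Hom}(T,D[i])=H^i(FP)$, where $P$ is a sufficiently long finite part of a finitely generated projective resolution of $D$. Since $FP$ is perfect, this module has finite length. So $T$ is admissible.

Define $T_0=T$ and $T_{n+1}=T_n'$. By Proposition 4.2, these form a descending chain of tilting complexes of bounded length in a common interval. By Theorem 3.2, $\operatorname{add}T_n$ is eventually constant.

We claim that it is constant from the start. Suppose that $\operatorname{add}T_{n+1}=\operatorname{add}T_{n+2}$. Then $\operatorname{Hom}(T_n,T_{n+2}[i])=0$ for $i\ne0$. Apply $(*)$ to the tilting complex $T_{n+1}$, with $Y=T_n$. Since the injective module in $(*)$ is a cogenerator, we get
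$$\operatorname{Hom}(T_{n+1},T_n[i])=0\qquad(i\ne0).$$
Thus $T_n\ge T_{n+1}\ge T_n$, and Lemma 3.1(3) gives $\operatorname{add}T_n=\operatorname{add}T_{n+1}$.

By descending induction, $\operatorname{add}T=\operatorname{add}T'$, that is, $\operatorname{add}\Gamma=\operatorname{add}I$. So $\Gamma$ is right Artinian and right self-injective, hence QF.

It remains to compare Nakayama permutations. As in [XZ], we use the Grothendieck group. Let $\pi$ be the automorphism of $K_0(\operatorname{proj}\Lambda)$ given by the Nakayama permutation of $\Lambda$. Let $Z$ be an indecomposable summand of $T$, and let $Z'$ correspond under $F$ to the injective envelope of the top of $FZ$.

Repeat the count following $(**)$, using only this summand of $I$ and a single factor $D_a$. It shows that the multiplicity of $D_a$ in the socle of $(Z')^i$ equals its multiplicity in the top of $Z^i$. Hence $[Z']=\pi[Z]$.

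So $\pi$ also permutes the basis of $K_0$ given by the summands of $T$, and it does so by the Nakayama permutation of $\Gamma$. The trace of $\pi^m$ counts the fixed points of the $m$th power of either permutation. The two permutations therefore have the same cycle type. ∎

## 5. Rings with a polynomial identity

Here $k=\mathbb Z$. By Kaplansky's theorem, a PI division ring is finite-dimensional over its centre. Consequently, a semiprimary ring is PI exactly when all its residue division rings are finite-dimensional over their centres.

**Lemma 5.1.** *A division ring $D$ that is finite-dimensional over its centre is balanced.*

*Proof.* Let $V$ be a finite bimodule between $D$ and $E$. Since duality is exact, we may assume that $V$ is simple. The ring $E$ or its opposite embeds in $\operatorname{End}_D(V)$, so $E$ is PI.

The centres $Z(D)$ and $Z(E)$ generate a commutative subring $L$ of the division ring of bimodule endomorphisms of $V$. This is a domain of finite dimension over each centre, hence a field.

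The field $L$ also acts on $\operatorname{Hom}_D(V,D)$. This dual has the same dimension as $V$ over $D$. It therefore has the same dimension over $Z(D)$, over $L$, over $Z(E)$, and finally over $E$. ∎

**Theorem 5.2.** *Every ring derived equivalent to a two-sided Artinian PI ring is a two-sided Artinian PI ring.*

Together with Lemma 5.1 and Theorem B, this proves Theorem A(1).

Let $\Lambda$ be a basic two-sided Artinian PI ring, with residue division rings $D_a$ and centres $K_a=Z(D_a)$. Let $K$ be any field. We use the following terminology.

- A $(K,\Lambda)$-bimodule is *small* if it has finite length over $\Lambda$.
- It is *large* if it is finite-dimensional over $K$ and has no small composition factor.
- Put $\mathfrak m=\ker(K\otimes_{\mathbb Z}K\to K)$. A $K\otimes_{\mathbb Z} K$-module is *negligible* if it is annihilated by some element of $1+\mathfrak m$.

Negligible modules are closed under subquotients and extensions.

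**Lemma 5.3.** *If one of $M,N$ is small and the other is large, then each $\operatorname{Ext}^i_\Lambda(M,N)$ is negligible.*

*Proof.* We may assume that $M$ and $N$ are simple bimodules, with $\Lambda$ acting through $D_a$ and $D_b$ respectively. Naturally in $M$ and $N$,
$$\operatorname{Ext}^i_\Lambda(M,N)\cong\operatorname{Hom}_{D_b}\big(M\otimes_{D_a}\operatorname{Tor}_i^\Lambda(D_a,D_b),\,N\big).$$
The Tor bimodule is finite, because $\Lambda$ is Artinian on both sides. It suffices to treat
$$H=\operatorname{Hom}_{D_b}(M\otimes_{D_a}U,N),$$
where $U$ is a simple finite $(D_a,D_b)$-bimodule.

Each of $M,U,N$ is finite-dimensional over at least one of the two centres acting on it. As in Lemma 5.1, these centres generate fields $L_M,L_U,L_N$ of bimodule endomorphisms. The ring $K\otimes K$ acts on $H$ through the commutative ring
$$B=L_M\otimes_{K_a}L_U\otimes_{K_b}L_N .$$

Suppose that $M$ is small and $N$ is large. Then $L_M\otimes_{K_a}L_U$ is finite-dimensional over $K_b$, and $L_N$ is finite-dimensional over $K$. Hence $B$ is a finitely generated $K\otimes K$-module. Moreover $[L_N:K_b]=\infty$, since otherwise $N$ would be small.

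If $B\ne\mathfrak mB$, then $B$ has a field quotient in which the two copies of $K$ coincide. In this field, the image of $L_M\otimes_{K_a}L_U$ contains $K$ and $K_b$, so it contains $L_N$. This contradicts $[L_N:K_b]=\infty$. Thus $B=\mathfrak mB$, and by the determinant trick some element of $1+\mathfrak m$ annihilates $B$, and hence $H$.

If $M$ is large and $N$ is small, exchange the two ends of $B$ in this argument. ∎

For a ring $R$, an *$R$-object* is an object $Y$ of $D^b(\operatorname{Mod}\Lambda)$ with a ring homomorphism $R\to\operatorname{End}(Y)$. Let $H^m(Y)$ be its top nonzero cohomology, and let $V$ be a bimodule quotient of $H^m(Y)$. Form the triangle
$$Y'\to Y\to V[-m]\to Y'[1].\tag{$\dagger$}$$
Since $\operatorname{Hom}(Y',V[-m-1])=0$, each element of $R$ lifts uniquely to an endomorphism of $Y'$. This makes $Y'$ an $R$-object, and all three maps are equivariant. If $H^*(Y)$ has finite bimodule length, repeating this construction filters $Y$ equivariantly by shifts of its composition factors.

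**Lemma 5.4.** *A $K$-object $Y$ with $\dim_KH^*(Y)<\infty$ is the direct sum of a $K$-object with small cohomology and a $K$-object with large cohomology.*

*Proof.* Induct on $\dim_KH^*(Y)$. Take $(\dagger)$ with $V$ simple, and decompose $Y'$ by induction. Let $N$ be the large summand of $Y'$ if $V$ is small, and the small summand if $V$ is large. Let $p:Y'\to N$ be the projection.

Consider the exact sequence of $K\otimes K$-modules
$$\operatorname{Hom}(V[-m],N)\to\operatorname{Hom}(Y,N)\to\operatorname{Hom}(Y',N)\to\operatorname{Hom}(V[-m-1],N).$$
By Lemma 5.3 and the equivariant filtration of $N$, some $z\in1+\mathfrak m$ annihilates both outer terms.

A map is equivariant exactly when $\mathfrak m$ annihilates it. So $zp=p$, and therefore $p$ extends to a map $q:Y\to N$. The map $zq$ also extends $p$. Since $\mathfrak mq$ lies in the image of the first term, we have $\mathfrak mzq=0$.

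Thus $zq$ is an equivariant retraction of $N\to Y$. The cohomology of the complementary summand has only composition factors of the same type as $V$. ∎

**Proof of Theorem 5.2.** Let $\Gamma=\operatorname{End}(T)$. It is a quotient of a subring of the PI ring $\operatorname{End}_\Lambda(\bigoplus_iT^i)$, so it is PI.

Let $E$ be a factor of $\Gamma/\operatorname{rad}\Gamma$, and let $K$ be its centre. Regard $E$ as a simple $\Gamma$-module and put $X=F^{-1}(E)$. Then $\operatorname{End}(X)=E$, so $X$ is an indecomposable $K$-object. Since $F\Lambda$ is perfect, $H^*(X)=\operatorname{Hom}^*(F\Lambda,E)$ is finite-dimensional over $E$, and hence over $K$. By Lemma 5.4, $H^*(X)$ is either small or large.

Suppose it is large. Filter the $\Gamma$-object $T$ and the $K$-object $X$ as above. The simple $(K,\Gamma)$-bimodule $\operatorname{Hom}(T,X)=E$ is then a subquotient of some $\operatorname{Ext}^i_\Lambda(W,V)$. Here $V$ is large, and $W$ is a simple $(\Gamma,\Lambda)$-bimodule of finite length over $\Lambda$.

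The factor of $\Gamma/\operatorname{rad}\Gamma$ acting on $W$ must be $E$. So $W$ is a small $(K,\Lambda)$-bimodule, and Lemma 5.3 shows that $E$ is negligible. This is impossible, because $\mathfrak mE=0$ and $E\ne0$.

Hence $H^*(X)$ has finite length over $\Lambda$. Truncating a finitely generated projective resolution of $X$ gives a perfect complex $P$ with $H^i(FP)\cong H^i(FX)$ for all $i\ge0$. Thus $E$ is the top cohomology of a perfect complex over $\Gamma$, so it is finitely presented.

This holds for every simple $\Gamma$-module, so $\operatorname{rad}\Gamma$ is finitely generated as a right ideal. As $\Gamma$ is semiprimary, it is right Artinian. Passing to opposite rings shows that it is left Artinian. ∎

## 6. Twisted Calabi–Yau residue algebras

Let $k$ be a field, and write $\otimes=\otimes_k$ and $D^e=D\otimes D^{op}$. A division $k$-algebra $D$ is *twisted Calabi–Yau of dimension $d$* if:

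- $D$ has a finite resolution $P$ by finitely generated projective $D^e$-modules;
- $\operatorname{Ext}^i_{D^e}(D,D^e)=0$ for $i\ne d$;
- $\omega_D=\operatorname{Ext}^d_{D^e}(D,D^e)$ is one-dimensional over $D$ on each side.

Lauritzen and Thomsen [LT] used bimodule duality to prove that finite left and right indices of division subrings agree in such algebras. Part (1) below adapts their idea to the statement we need. Part (2) uses Van den Bergh duality [V], and is modelled on Strebel's theorem on Poincaré duality groups [S].

**Lemma 6.1.** *Let $D$ be a twisted Calabi–Yau division algebra of dimension $d$.*

1. *$D$ is balanced.*
2. *Let $E$ be a twisted Calabi–Yau division algebra of dimension $e$, and let $V\ne0$ be a $(D,E)$-bimodule with $\dim_EV<\infty$. Then $d\le e$. If $d=e$, then $\dim_DV<\infty$.*

*Proof.* First let $E$ be any division $k$-algebra, and let $V$ be a $(D,E)$-bimodule with $0<r=\dim_EV<\infty$. View $V$ as a left module over $R=D\otimes E^{op}$. Then $P\otimes_DV$ is a finite resolution of $V$ by finitely generated projective $R$-modules. We have
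$$\operatorname{Hom}_R(P\otimes_DV,R)\cong\operatorname{Hom}_E(V,E)\otimes_D\operatorname{Hom}_{D^e}(P,D^e).$$
Hence $\operatorname{Ext}_R^i(V,R)=0$ for $i\ne d$, and
$$V^!:=\operatorname{Ext}_R^d(V,R)\cong\operatorname{Hom}_E(V,E)\otimes_D\omega_D$$
has left $E$-dimension $r$.

(1) Suppose that $V$ is finite. Put $V^\vee=\operatorname{Hom}_D(V,D)$ and $r'=\dim_EV^\vee$, a possibly infinite cardinal. Tensoring $V$ with a projective bimodule resolution of $E$ gives
$$\operatorname{Ext}^d_R(V,N)\cong h\big(\operatorname{Hom}_D(V,N)\big),\qquad h=\operatorname{Ext}^d_{E^e}(E,-).$$
For $N=R$, the argument of $h$ is $V^\vee\otimes E\cong(E\otimes E)^{(r')}$. This isomorphism respects the additional left $E$-action on the second factor.

Both $\operatorname{Ext}_R^d(V,-)$ and $\operatorname{Hom}_D(V,-)$ commute with direct sums. So $h$ commutes with direct sums of copies of $V^\vee\otimes E$, and hence with direct sums of copies of its summand $E\otimes E$. Therefore
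$$V^!\cong h(E\otimes E)^{(r')}$$
as left $E$-spaces. This gives $r'\le r$.

In particular, $V^\vee$ is finite. The same argument with sides exchanged, applied to $V^\vee$, gives $r\le r'$. The case of $(E,D)$-bimodules is symmetric.

(2) We may assume that $V$ is a simple bimodule. For a right $R$-module $N$, the first paragraph gives
$$\operatorname{Tor}_d^R(N,V)\cong\operatorname{Hom}_R(V^!,N).$$
Take $N=V^!$, so that this group is nonzero. Computing instead with a finite bimodule resolution of $E$, and dualizing that resolution, gives
$$\operatorname{Tor}_d^R(N,V)\cong\operatorname{Tor}_d^{E^e}(E,N\otimes_DV)\cong\operatorname{Ext}_{E^e}^{e-d}(\omega_E,N\otimes_DV).$$
Hence $d\le e$.

If $d=e$, there is a nonzero bimodule map $\omega_E\to N\otimes_DV$. So there is an element $t\ne0$ of $N\otimes_DV$ with $tE=Et$. Let $V_0$ be the smallest left $D$-subspace of $V$ such that $t\in N\otimes_DV_0$. It is nonzero and finite-dimensional.

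For $0\ne x\in E$, the corresponding subspace for $tx$ is $V_0x$. Since $tx\in Et\subseteq N\otimes_DV_0$, we get $V_0x\subseteq V_0$. So $V_0$ is a sub-bimodule, and $V_0=V$. ∎

**Proof of Theorem A(2).** We may assume that $\Lambda$ is indecomposable as a ring. Its residue division algebras $D_a$ are then connected by nonzero finite bimodules, namely the composition factors of the bimodule $\Lambda$. By Lemma 6.1(2) and its opposite, they all have the same Calabi–Yau dimension.

Let $W$ be a composition factor of the $(\Gamma,\Lambda)$-bimodule $H^*(T)$. It is an $(E,D_b)$-bimodule of finite dimension over $D_b$, for some factor $E$ of $\Gamma/\operatorname{rad}\Gamma$.

As in Section 5, $H^*(F^{-1}E)$ is a nonzero $(E,\Lambda)$-bimodule of finite dimension over $E$. The $E$-dual of one of its composition factors is a nonzero $(D_a,E)$-bimodule $U$ of finite dimension over $E$.

Then $U\otimes_EW$ is finite-dimensional over $D_b$. By Lemma 6.1(2), it is finite-dimensional over $D_a$. This forces $\dim_EW<\infty$.

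So $\operatorname{Hom}^*(\Lambda,T)$ has finite length as a left $\Gamma$-module. The same follows for $\operatorname{Hom}^*(Q,T)$ with $Q$ any perfect complex. Taking $Q=T$ shows that $\Gamma$ is left Artinian. Now apply Lemma 6.1(1) and Theorem B. ∎

## 7. Proof of Theorem C

Let $k$ be a field and let $A=\prod_{i\in\mathbb Z}k$, a self-injective ring. For $S\subseteq\mathbb Z$, let $e_S\in A$ be its characteristic function. Let $\sigma$ be the shift automorphism with $\sigma(e_{i+1})=e_i$. Put
$$R=A[x;\sigma]/(x^2),\qquad xa=\sigma(a)x .$$
This ring satisfies the identity $[u,v][u',v']=0$.

Define $\lambda:R\to A$ by $\lambda(a+xb)=b$. The map $r\mapsto\lambda(r\,\cdot)$ is an isomorphism of right $R$-modules from $R$ to the coinduced module $\operatorname{Hom}_A(R,A)$. So $R$ is right self-injective. By symmetry it is left self-injective.

Put $P_i=e_iR$, $P_-=e_{\le0}R$ and $P_+=e_{\ge2}R$, so that $R=P_-\oplus P_1\oplus P_+$. We have
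$$\operatorname{Hom}(e_SR,e_{S'}R)=Ae_{S\cap S'}\oplus Ae_{S'\cap(S-1)}x .$$
Thus $\operatorname{End}(P_i)=k$. The only nonzero maps between distinct members of $\{P_-,P_1,P_+\}$ go from $P_+$ to $P_1$ or from $P_1$ to $P_-$. The latter are the scalar multiples of $e_0x:P_1\to P_0\subseteq P_-$.

Let $C=(P_1\xrightarrow{e_0x}P_0)$, in degrees $-1$ and $0$, and put
$$T=P_-\oplus C\oplus P_+[1].$$
There are no nonzero maps from $T^0=P_-\oplus P_0$ to $T^{-1}=P_1\oplus P_+$. Every map $T^{-1}\to T^0$ factors through the differential. Hence $\operatorname{Hom}(T,T[i])=0$ for $i\ne0$.

The triangle
$$P_1\to P_0\xrightarrow{\iota}C\to P_1[1]$$
shows that $R\in\operatorname{thick}(T)$. So $T$ is tilting. Let $\Gamma=\operatorname{End}(T)$.

The same description of maps gives
$$\operatorname{Hom}(T,P_1)=0,\qquad\operatorname{Hom}(P_1[1],T)=0,\qquad\operatorname{Hom}(C,P_0)=0 .$$
By the first equality, $\operatorname{Hom}(T,\iota)$ is a monomorphism of finitely generated projective right $\Gamma$-modules. By the second, $\operatorname{Hom}(\iota,T)$ is a monomorphism of finitely generated projective left $\Gamma$-modules.

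If $\Gamma$ were right or left self-injective, one of these monomorphisms would split. Then $\iota$ would have a one-sided inverse, contradicting the third equality. ∎
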